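# A universal vector field for the thermodynamic topology of Davies, Hawking-Page and first-order phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we construct a vector field that assigns the topological charge $-1$ to every Davies point and $+1$ to every first-order transition, whether of Hawking-Page type or between two black holes. The common vector field of Hazarika, Gogoi and Phukon gives these values to the Davies and Hawking-Page points of the simplest AdS black holes, but its Davies charge is known to change sign in richer phase diagrams. We show that no continuous field with the same zero points can avoid this failure. Our field is instead defined on pairs of thermodynamic states. Its charges are derived for every black hole family that is labelled by its entropy and has finitely many divergences of the specific heat, including degenerate ones. In all four standard topological classes, $N_D$ Davies points force a signed number $\lfloor N_D/2\rfloor$ of free energy crossings between black holes. For generic AdS families we also obtain a count without signs: equilibrium transitions, metastable transitions and switches of decay channel number exactly $\lceil N_D/2\rceil$ in total. The results are illustrated with Schwarzschild, Reissner-Nordström, Kerr, Gauss-Bonnet and massive gravity black holes in AdS space.

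## I. INTRODUCTION

Black holes carry an entropy and a temperature [1, 2], and they show a variety of phase transitions. The specific heat diverges at a Davies point [3]. A black hole exchanges dominance with thermal AdS space at a Hawking-Page (HP) point [4], and with another black hole at a van der Waals-type transition [5]. In recent years, topological charges have been attached to critical points [6, 7], to black hole solutions [8, 9], to HP points [10] and to Davies points [11]. Several of these constructions are organized in [12], and the subject is reviewed in [13].

Hazarika, Gogoi and Phukon [14] proposed to treat the Davies and HP points with the single field

$$
\phi_{\rm HGP}=\left(\frac1S\frac{\partial F^2}{\partial S},\,-\cot\theta\csc\theta\right),\tag{1}
$$

where $F$ is the free energy and $\theta$ is an auxiliary angle. In three examples they found the charge $-1$ at the Davies point and $+1$ at the HP point. Torrente-Lujan [15] later obtained the general rule for the simple zeros of (1),

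$$
w_{\rm HP}=+1,\qquad w_D=-\,{\rm sgn}\!\left(F\,\partial_S^2T\right).\tag{2}
$$

A Davies point can therefore have the same charge as an HP point. Transitions between two black holes have been discussed with other fields involving an auxiliary angle [16, 17], and the link between two extrema of the temperature and a first-order transition is used in [18]. We are not aware of a field with a model-independent charge for all these transitions, or of a resulting count valid for any number of black hole branches.

All these works rest on Duan's $\phi$-mapping theory [19], which we recall briefly. For a planar field $\phi=(\phi^1,\phi^2)$ with unit vector $n^a=\phi^a/\|\phi\|$, the current

$$
j^\mu=\frac1{2\pi}\epsilon^{\mu\nu\rho}\epsilon_{ab}\,\partial_\nu n^a\partial_\rho n^b\tag{3}
$$

is conserved and is supported on the zero points of $\phi$. The charge in a region $\Sigma$ with no zero on its boundary is

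$$
Q=\frac1{2\pi}\oint_{\partial\Sigma}d\arg(\phi^1+i\phi^2)=\sum_i w_i,\tag{4}
$$

where $w_i$ is the winding number of the $i$-th zero point. Eq. (4) requires only continuity of $\phi$, and $Q$ is unchanged by deformations that create no zero on $\partial\Sigma$. At a nondegenerate zero, $w_i$ is the sign of the Jacobian.

In this work, we replace the auxiliary angle by a second thermodynamic state. This makes the charges $-1$ and $+1$ universal, and it turns their conservation into a constraint on the phase diagram.

The method has classical antecedents. Coexisting phases are double tangents of the curve $M(S)$. Fabricius-Bjerre [20] related the double tangents, double points and inflections of a closed plane curve, and Halpern [21] approached this relation through a vector field on pairs of points. Our Theorem 2 is a counterpart for the open curve $M(S)$. Theorem 3 is modelled on the counting of switches in Legendrian fronts by Chekanov and Pushkar [22]. Our proofs are direct and do not rely on these results.

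The plan of the paper is the following. Section II introduces the field and determines its charges. Sections III and IV derive the two counting rules. Sections V and VI treat the examples of [14]. Section VII treats the Gauss-Bonnet black hole and proves that additional zero points are unavoidable. Section VIII gives an example with three Davies points, and Section IX concludes.

## II. NEW VECTOR FIELD

We fix the ensemble variables and label the black holes by their entropy $S\in I=(S_0,\infty)$, with $S_0\ge0$. Let $M(S)$ be the energy appropriate to the ensemble, that is, the mass or its Legendre transform at fixed potential or angular velocity. With a prime for $d/dS$ and $C$ for the specific heat,

$$
T=M'>0,\qquad F=M-TS,\qquad F'=-ST',\qquad T'=\frac TC .\tag{5}
$$

Throughout, we assume that $M$ is twice continuously differentiable and that $T'$ has finitely many zeros.

A *Davies point* is a zero at which $T'$ changes sign, and $N_D$ is the number of such points. To each black hole we assign $\sigma=+1$ if $T$ increases through it (locally stable), $\sigma=-1$ if $T$ decreases through it (unstable), and $\sigma=0$ if it is a Davies point. If the ensemble contains a background such as thermal AdS, that state has $M=S=F=0$, any temperature, and $\sigma=+1$.

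A *crossing* is a pair of distinct states with equal temperature and equal free energy. A first-order transition is a crossing of two locally stable states. It is an HP transition if one of them is the background.

For two states $1$ and $2$, we define

$$
\boxed{\;\phi=\left(\frac{M_1-M_2-T_2(S_1-S_2)}{(S_1-S_2)^2},\ \ \frac{M_2-M_1-T_1(S_2-S_1)}{(S_1-S_2)^2}\right)\;}\tag{6}
$$

Each numerator is the free energy cost of turning one state into the other in a bath at the temperature of the initial state. State $2$ is always a black hole, and we put $y=S_2$. The domain has two sheets, according to the nature of state $1$.

On sheet $\mathcal A$, state $1$ is the background, labelled by $x=T_1$. Then

$$
\phi=\frac1{y^2}\big(-F(y),\ M(y)-xy\big).\tag{7}
$$

The second component vanishes at $x=M/S$, which is the effective temperature of [10].

On sheet $\mathcal B$, state $1$ is a black hole, labelled by $x=S_1$. Taylor's formula gives

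$$
\phi=\int_0^1(1-u,\ u)\;T'\big(y+u(x-y)\big)\,du .\tag{8}
$$

Thus $\phi$ extends continuously to the diagonal, where $\phi(S,S)=\frac{T}{2C}(1,1)$. It also obeys $\phi^1(x,y)=\phi^2(y,x)$. Replacing $S$ by a horizon radius $r_+$ that increases with $S$ changes no winding number.

**Theorem 1.** *The field (6) has finitely many zero points, and they are the following.*

1. *The diagonal points with $1/C=0$. The charge is $-1$ at every Davies point, and $0$ if $C$ diverges without changing sign.*
2. *The crossings, with charge $\sigma_1\sigma_2$. A crossing with the background appears once, on $\mathcal A$. A crossing of two black holes appears twice, at mirror points of $\mathcal B$.*

*In particular, every HP transition and every first-order transition between black holes has charge $+1$.*

All the charges follow from one observation.

**Lemma.** *On a rectangle $[a,b]\times[c,d]$, let $\phi^2$ have constant signs $\epsilon_a,\epsilon_b=\pm1$ on the edges $x=a,b$. Let $\phi^1$ have constant signs $\epsilon_c,\epsilon_d=\pm1$ on the edges $y=c,d$. Then the enclosed charge is*

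$$
Q=-\tfrac14(\epsilon_b-\epsilon_a)(\epsilon_d-\epsilon_c).\tag{9}
$$

*Proof.* Let $\ell_1(y)$ be the affine function with end values $\epsilon_c,\epsilon_d$, and let $\ell_2(x)$ be the one with end values $\epsilon_a,\epsilon_b$. On each edge, one component of $\phi$ has the same sign as the corresponding component of $(\ell_1,\ell_2)$. The linear interpolation between the two fields therefore has no zero on the boundary. If $\ell_1$ or $\ell_2$ is constant, $(\ell_1,\ell_2)$ has no zero. Otherwise it has one zero, with Jacobian $-\ell_1'\ell_2'$. ∎

*Proof of Theorem 1.* We first locate the zero points. The diagonal ones follow from (8). Off the diagonal,

$$
\phi^1+\phi^2=\frac{T_1-T_2}{S_1-S_2},\qquad\text{and}\qquad \phi^1=\frac{F_1-F_2}{(S_1-S_2)^2}\ \text{ when } T_1=T_2 .\tag{10}
$$

The remaining zero points are thus exactly the crossings.

The Davies points cut $I$ into $N_D+1$ branches, each taken to include its Davies end points. On a branch, $T$ is strictly monotonic and $dF/dT=-S$. The free energy difference of two branches is then strictly monotonic in $T$, so it vanishes at most once. For adjacent branches it vanishes at the shared Davies point, so they never cross. Hence

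$$
\#\{\text{crossings of two black holes}\}\le\tfrac12N_D(N_D-1).\tag{11}
$$

The background also crosses each branch at most once. The zero points are therefore finite in number.

Next we consider the diagonal. Call an interval $[a,b]\subset I$ *admissible* if $T'\neq0$ at $a$ and $b$, and each of $T(a),T(b)$ is either the largest or the smallest value of $T$ on $[a,b]$. For $y\in[a,b]$,

$$
(y-a)^2\phi^2(a,y)=\int_a^y[T(S)-T(a)]\,dS,\qquad (b-y)^2\phi^2(b,y)=\int_y^b[T(b)-T(S)]\,dS .\tag{12}
$$

Together with the diagonal values, this shows that $\phi^2$ has the sign $\sigma(a)$ on the edge $x=a$ of the square $[a,b]^2$, and the sign $\sigma(b)$ on the edge $x=b$. By symmetry the same holds for $\phi^1$ on the other two edges. The Lemma gives

$$
Q\big([a,b]^2\big)=-\tfrac14\big[\sigma(b)-\sigma(a)\big]^2 .\tag{13}
$$

Around a Davies point, a small interval with $T(a)=T(b)$ is admissible and has $\sigma(b)=-\sigma(a)$. The charge is $-1$. Around a zero of $T'$ without a sign change, every small interval is admissible and has $\sigma(b)=\sigma(a)$. The charge is $0$.

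Now let $(x_0,y_0)\in\mathcal B$ be a crossing with common values $T_*$ and $F_*$. The function $g(S)=M(S)-T_*S-F_*$ and its derivative vanish at $x_0$ and $y_0$, and

$$
(y-x)^2\phi=(y-x)\big(g'(y),\,-g'(x)\big)+\big[g(x)-g(y)\big](1,-1).\tag{14}
$$

Take a square of small half-width $\delta$ centred at $(x_0,y_0)$. Since $g'=T-T_*$ is strictly monotonic on each side of $x_0$ and of $y_0$,

$$
|g(x)-g(y)|\le2\delta\,\max\big(|g'(x)|,|g'(y)|\big),
$$

and the maximum is nonzero on the boundary of the square. For small $\delta$ we have $|y-x|>2\delta$. The last term of (14) can then be scaled to zero without creating a boundary zero. For the remaining field, with $y_0>x_0$, we have $\epsilon_b-\epsilon_a=-2\sigma_1$ and $\epsilon_d-\epsilon_c=2\sigma_2$. For $y_0<x_0$ both differences change sign. In either case (9) gives $\sigma_1\sigma_2$.

Finally, let $F(y_0)=0$ on $\mathcal A$. Take a small interval $[c,d]$ around $y_0$, and choose $a,b$ so that $a<M(y)/y<b$ on it. Eqs. (7) and (9) give

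$$
Q=\tfrac12\big[{\rm sgn}\,F(c)-{\rm sgn}\,F(d)\big].\tag{15}
$$

Since $F'=-ST'$, this equals $\sigma_2=\sigma_1\sigma_2$. ∎

In contrast with (2), the Davies charge depends neither on the sign of $F$ nor on the type or order of the extremum of $T$. A crossing of a stable with an unstable state also has charge $-1$, but it never lies on the diagonal and cannot be confused with a Davies point.

## III. TOTAL TOPOLOGICAL CHARGE

Let $N_\pm$ be the number of crossings of two black holes with $\sigma_1\sigma_2=\pm1$, each unordered pair being counted once. Let $H_\pm$ be the corresponding numbers of crossings with the background.

**Theorem 2.** *Suppose that $T$ tends to $0$ or to $\infty$ at each end of $I$. These are the four topological classes of [9]. Then*

$$
N_+-N_-=\left\lfloor \frac{N_D}{2}\right\rfloor .\tag{16}
$$

*If $T\to\infty$ at both ends, $S_0=0$ and $M(0^+)\ge0$, as for the Schwarzschild AdS black hole, then $H_+-H_-=1$ and the total charge vanishes:*

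$$
-N_D+(H_+-H_-)+2(N_+-N_-)=0 .\tag{17}
$$

*Proof.* The temperature is monotonic near each end of $I$. If its two limits differ, every interval $[a,b]$ reaching close enough to both ends is admissible. If they agree, this holds once we choose $T(a)=T(b)$. A large admissible square contains all the zero points on $\mathcal B$. By Theorem 1 and (13),

$$
-N_D+2(N_+-N_-)=-\tfrac14\big[\sigma(b)-\sigma(a)\big]^2 .
$$

The right side is $0$ for even $N_D$ and $-1$ for odd $N_D$. This proves (16).

Under the additional hypotheses $N_D$ is odd. Near $S=0$ the temperature decreases, so

$$
F(S)=M(0^+)+\int_0^S[T(s)-T(S)]\,ds>0 .
$$

At large $S$ we have $F'=-ST'\le-T'$, so $F\to-\infty$. Summing (15) over the zeros of $F$ gives $H_+-H_-=1$, and (17) follows. ∎

For $N_D=1$, Eq. (17) describes the neutral Davies and HP pair of [14, 15]. For $N_D=2$, Eqs. (11) and (16) give exactly one crossing, which is the usual swallowtail. A van der Waals critical point is a neutral zero, which splits into two Davies points of charge $-1$ and two mirror zeros of charge $+1$. The theorem extends this balance to any number of branches. It also holds at triple points and multicritical points, since no genericity was assumed.

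## IV. NUMBER OF PHASE TRANSITIONS

Eq. (16) contains signs, and some crossings have no physical effect. We now isolate a physically distinguished set of crossings and count it without signs. We assume that $T\to\infty$ at large $S$, as in AdS space, and that the lower end of the family is of one of two kinds:

- **(a)** $T\to0$, as at an extremal limit. Only black hole states are then considered.
- **(b)** $T\to\infty$ with $S_0=0$ and $M(0^+)=0$, so that the family ends on the background.

At ensemble temperature $t$, the free energy landscape [23] is

$$
G_t(S)=M(S)-tS .\tag{18}
$$

Its *wells* are the stable black holes of temperature $t$, together with the background in case (b). Its *barriers* are the unstable black holes of temperature $t$. Wells and barriers alternate along the $S$ axis, beginning and ending with a well. The height of each is its free energy.

The *left valley* of a barrier $p$ is the set of wells between $p$ and the nearest barrier on its left that is at least as high as $p$. If there is no such barrier, it consists of all the wells to the left of $p$. The *right valley* is defined in the same way. The *floor* of a valley is its lowest well.

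We call a crossing *effective* in the following two cases.

1. The two states are the floors of the two valleys of one barrier.
2. The two states are barriers $p<q$ with no higher barrier between them, and the valley they enclose has a higher floor than both the left valley of $p$ and the right valley of $q$.

A crossing of the first type is a first-order transition between the lowest states that can be reached without climbing above the barrier between them. It is an equilibrium transition if they are the global minima of $G_t$, and a metastable transition otherwise. In the generic situation assumed below, every change of the global minimum is of this type, as one sees by taking the highest barrier between the two minima.

At a crossing of the second type, the lowest exit from the enclosed valley moves from one side to the other. A metastable black hole that decayed by shrinking now decays by growing, and its activation free energy has a kink. We call this a *switch of decay channel*. Both types have charge $+1$.

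**Theorem 3.** *In cases (a) and (b), suppose that the Davies points and the crossings all occur at different temperatures. Then the number of effective crossings equals the number of local minima of $T$:*

$$
N_{\rm equilibrium}+N_{\rm metastable}+N_{\rm switch}=\left\lceil \frac{N_D}{2}\right\rceil .\tag{19}
$$

*Proof.* Let $R(t)$ count the barriers whose left floor is lower than their right floor. It depends only on the ordering of the heights, so it can change only at a Davies point or a crossing.

For small $t$ there is no barrier. For large $t$ there is none in case (a). In case (b) there is one, with the background on its left and a black hole of negative free energy on its right. Hence $R=0$ in both limits.

We now follow $R$ as $t$ increases. Every height has derivative $-S$, so at a crossing the state on the right passes from above to below the state on the left. There are five kinds of event.

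*A minimum of $T$.* A barrier $p$ appears with a well $w$ on its right. Their heights are arbitrarily close to each other and are separated from all other heights. The landscape is increasing through the point where they appear. Their left neighbour is therefore a lower well $w'$, and their right neighbour, if there is one, is a higher barrier. The right valley of $p$ is $\{w\}$ and its left valley contains $w'$, so $p$ is counted.

The valleys of barriers lower than $p$ keep the same wells. A valley of a higher barrier gains $w$ only if it already contains $w'$, so its floor does not change. Thus $R$ increases by one.

*A maximum of $T$.* This is the previous event reflected in $S$ and reversed in $t$. The barrier that disappears has its lower floor on the right and was not counted. Thus $R$ is unchanged.

*A well crosses a barrier.* Valleys depend only on the ordering of the barriers, and comparisons of floors depend only on the ordering of the wells. Thus $R$ is unchanged.

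*Two wells cross.* A barrier changes status only if these wells are its two floors. This can happen only for the highest barrier between them, which then ceases to be counted. Thus $R$ decreases by one if the crossing is effective, and is otherwise unchanged.

*Two barriers $p<q$ cross.* Only the valleys of $p$ and $q$ can change, and they do not change if a higher barrier lies between them. Otherwise, let $h_1,h_2,h_3$ be the floor heights of the left valley of $p$, the enclosed valley and the right valley of $q$. Write $[\,\cdot\,]$ for $1$ if a statement is true and $0$ if it is false. The contribution of $p$ and $q$ to $R$ changes as

$$
[h_1<h_2]+[\min(h_1,h_2)<h_3]\ \longrightarrow\ [h_1<\min(h_2,h_3)]+[h_2<h_3].\tag{20}
$$

Both sides equal $1$ if $h_2$ is the smallest, $2$ if $h_1<h_2<h_3$, and $0$ if $h_3<h_2<h_1$. If $h_2$ is the largest, the value drops from $1+[h_1<h_3]$ to $[h_1<h_3]$. Thus $R$ decreases by one exactly when the crossing is effective.

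The net change of $R$ is zero, so there are as many effective crossings as minima of $T$. The latter number is $N_D/2$ in case (a) and $(N_D+1)/2$ in case (b). ∎

The number of equilibrium transitions can be smaller than $\lceil N_D/2\rceil$. Eq. (19) shows that each missing transition survives as exactly one metastable transition or one switch of decay channel.

## V. SCHWARZSCHILD ADS AND RN ADS BLACK HOLES

From now on the AdS radius is set to one, and $r$ denotes the horizon radius in thermodynamic expressions. For the RN AdS black hole at fixed potential $|\Phi|<1$, let $k=1-\Phi^2$. The Schwarzschild AdS black hole is the case $k=1$. We have [14]

$$
M=\frac{kr+r^3}{2},\qquad S=\pi r^2,\qquad T=\frac{k+3r^2}{4\pi r},\qquad F=\frac{r(k-r^2)}{4}.\tag{21}
$$

On sheet $\mathcal B$, Eq. (6) becomes

$$
\phi=\frac{1}{4\pi^2(r_1+r_2)^2}\left(\frac{r_2^2+2r_1r_2-k}{r_2},\ \frac{r_1^2+2r_1r_2-k}{r_1}\right).\tag{22}
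$$

Its only zero is the Davies point $r_1=r_2=\sqrt{k/3}$. The Jacobian of the two numerators there is $-4k$, so the charge is $-1$.

On sheet $\mathcal A$, the only zero is the HP point $r_2=\sqrt k$, $T_1=\sqrt k/\pi$. The Jacobian of (7) there is $T'/S^2>0$, so the charge is $+1$. These direct computations agree with Theorem 1 and reproduce the charges of [14].

## VI. KERR ADS BLACK HOLE

At fixed angular velocity $|\Omega|<1$, let $k=1-\Omega^2$ and $s=S/\pi$. The grand canonical energy of [14] and the corresponding free energy can be written as

$$
M=\tfrac12\sqrt{P},\qquad F=\frac{s(1-ks^2)}{4\sqrt P},\qquad P=s(1+s)(1+ks).\tag{23}
$$

The sign of $T'$ is the sign of

$$
2P\,\partial_s^2P-(\partial_sP)^2=3k^2s^4+4k(1+k)s^3+6ks^2-1,\tag{24}
$$

a polynomial that also appears in [15]. It increases from $-1$ to infinity for $s>0$, so there is exactly one Davies point. By (11), sheet $\mathcal B$ has no other zero. The only zero on $\mathcal A$ is at $s=1/\sqrt k$, where (24) is positive. The charges are $-1$ and $+1$ for every $|\Omega|<1$, and the HP transition is the single effective crossing required by (19).

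## VII. GAUSS-BONNET ADS BLACK HOLE

The neutral spherical black hole of five-dimensional Gauss-Bonnet gravity, with coupling $0<\alpha<1/4$, has [24]

$$
M=\frac{3\pi}{8}(r^4+r^2+\alpha),\qquad S=\frac{\pi^2}{2}(r^3+6\alpha r).\tag{25}
$$

Its temperature and free energy are

$$
T=\frac{r(1+2r^2)}{2\pi(r^2+2\alpha)},\qquad F=\frac{\pi\left[-r^6+(1-18\alpha)r^4-3\alpha r^2+6\alpha^2\right]}{8(r^2+2\alpha)} .\tag{26}
$$

The sign of $T'$ is the sign of

$$
D=2r^4-(1-12\alpha)r^2+2\alpha ,\tag{27}
$$

whose discriminant in $r^2$ is $(1-36\alpha)(1-4\alpha)$.

For $\alpha>1/36$ there is no Davies point. The free energy decreases from a positive value to $-\infty$, so there is one HP point.

For $\alpha<1/36$ there are two Davies points, a maximum of $T$ followed by a minimum. The identity

$$
F=\frac{\pi}{16}\left[(1-36\alpha)r^2+\frac{6\alpha-r^2}{r^2+2\alpha}\,D\right]\tag{28}
$$

shows that $F>0$ at both. There is again exactly one HP point, on the large stable branch.

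Theorem 2 now requires one crossing of two black holes. It occurs at $T_*=\frac{3}{2\pi}\sqrt{1-12\alpha}$ (cf. [25]), where

$$
M-T_*S=\frac{3\pi}{8}\left[\left(r^2-\sqrt{1-12\alpha}\;r+6\alpha\right)^2+\alpha(1-36\alpha)\right].\tag{29}
$$

The two minima, at $r=\frac12\left(\sqrt{1-12\alpha}\pm\sqrt{1-36\alpha}\right)$, are the coexisting black holes. Using (2) and Theorem 1, we can compare the two fields for $\alpha<1/36$.

| Point | Field (1) | Field (6) |
|---|---|---|
| Davies point, maximum of $T$ | $+1$ | $-1$ |
| Davies point, minimum of $T$ | $-1$ | $-1$ |
| HP point | $+1$ | $+1$ |
| Small/large coexistence | not a zero | $+1$ at each mirror point |

The field (1) gives the first Davies point the charge of an HP point. No other field with the same zero points can restore the assignment of [14].

**Proposition.** *Consider a family of vector fields on the $(r,\theta)$ strip, jointly continuous in $(r,\theta,\alpha)$. Suppose that its zero points are exactly the points $(r,\pi/2)$ at which $F=0$ or $1/C=0$ for the black hole (25). Then it cannot give the charge $-1$ to every Davies point and $+1$ to every HP point.*

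*Proof.* Let $\alpha$ range over a small closed interval around $1/36$. By (26) and (27), the zero points stay in a compact subset of the strip. One fixed contour encloses all of them, so their total charge is independent of $\alpha$. The stated assignment would give $-1$ for $\alpha<1/36$ and $+1$ for $\alpha>1/36$. ∎

A universal assignment therefore needs further zero points, of total charge $+2$, to appear together with the two Davies points. In (6) they are supplied by the coexisting pair, and the total charge is $+1$ on both sides of $\alpha=1/36$.

## VIII. ADS BLACK HOLE IN MASSIVE GRAVITY

The neutral black holes of six-dimensional massive gravity [26] include those with metric function

$$
f(r)=r^2+b_2+\frac{b_3}{r}+\frac{b_4}{r^2}-\frac{m}{r^3},\tag{30}
$$

where the $b_i$ are fixed by independent couplings. They have $M=V_4m/4\pi$ and $S=V_4r^4/4$, with $V_4$ the volume of the unit four-sphere. We take the $m=0$ solution as the background and measure energies in units of $V_4/4\pi$.

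For $(b_2,b_3,b_4)=(73,-142,124)$,

$$
m=r^5+73r^3-142r^2+124r,\qquad \pi T=\frac{5r^4+219r^2-284r+124}{4r^3},\tag{31}
$$

$$
F=m-\pi Tr^4=\frac r4\left(372-284r+73r^2-r^4\right).\tag{32}
$$

The temperature is positive, since $284^2<4\cdot219\cdot124$, and it diverges at both ends.

The sign of $T'$ is that of $5r^4-219r^2+568r-372$. This quartic has the signs $-,+,-,+$ at $r=1,\frac32,2,6$, and its fourth root is negative. Thus $N_D=3$. In order of increasing radius, the four branches $u_1,s_1,u_2,s_2$ are unstable, stable, unstable and stable, and $s_1$ lies within $1<r<2$.

For $r\le2$, the bracket in (32) is at least $356-284r+73r^2>0$. Since $F$ increases along $u_2$, it is positive on the first three branches. The only HP point is therefore on $s_2$. It lies at

$$
r=6,\qquad \pi T_{\rm HP}=16-\tfrac{65}{54}.\tag{33}
$$

The remaining crossings follow from the identity

$$
m-16r^4=40+h(r),\qquad h(r)=(r-1)^2(r-2)^2(r-10).\tag{34}
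$$

On $1\le r\le2$ we have $dh/dr\ge2(r-1)(r-2)(2r-3)(r-10)\ge-\frac92$. Hence

$$
\pi T=16+\frac{1}{4r^3}\frac{dh}{dr}\ge16-\frac98>\pi T_{\rm HP}.
$$

The branch $s_1$, on which $F>0$, thus exists only at temperatures where $s_2$ has $F<0$. The two stable black hole phases never cross.

Nevertheless, Theorem 2 requires $N_+-N_-=1$. The two *unstable* branches must therefore cross, and $N_-=0$. Eq. (34) displays this crossing: at $\pi t=16$, the black holes with $r=1$ and $r=2$ are barriers of equal height $40$. The total charge is $-3+1+2=0$, as in (17).

The well between these barriers has height at least $40-\frac9{16}$. The floor on their left is the background, at height $0$, and the floor on their right has negative height. The crossing is therefore a switch of decay channel for the small stable black hole. Together with the HP transition, it makes up the $\lceil3/2\rceil=2$ effective crossings of (19).

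## IX. CONCLUSION

We have introduced a vector field on pairs of thermodynamic states whose zero points are the divergences of the specific heat and the crossings of the free energy. Every Davies point has charge $-1$. Every first-order transition, of Hawking-Page type or between black holes, has charge $+1$. The assignment observed in [14], which fails in general for the field used there, thus holds for the new field with any number of branches and any degeneracy. The Gauss-Bonnet example shows that this cannot be achieved without enlarging the set of zero points.

The total charge fixes the signed number of black hole crossings to be $\lfloor N_D/2\rfloor$. For generic AdS families, the number of effective crossings is exactly $\lceil N_D/2\rceil$. A minimum of the temperature that produces no equilibrium transition is compensated by a metastable transition or by a switch of decay channel, as the massive gravity example illustrates.

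Our results assume that the entropy labels the states of the family. The counting rules also use the stated limits of the temperature, and the interpretation in terms of decay refers to the one-dimensional landscape (18). Families that bifurcate, or along which the entropy turns back, remain to be studied.
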